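# The entropy of the goldenshift via remainders modulo one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sidorov and Vershik proved that the goldenshift is Bernoulli with respect to the Erdős measure and that its entropy is nine times Garsia's entropy. We give a short, self-contained proof. It rests on one observation: at odd times, all expansions of a point of $(\lambda^{-1},1)$ in the golden base $\lambda$ have the same remainder modulo 1, until they return to this interval together. The rest is a two-state Markov chain and the law of large numbers. The Alexander–Zagier formula, the singularity of the Erdős measure and its pointwise dimension follow.

## 0. Introduction

Let $\lambda=(1+\sqrt5)/2$, and let $x_1,x_2,\dots$ be independent digits equal to 0 or 1 with probability $\frac12$. The distribution $\mu$ of $\sum_1^\infty x_k\lambda^{-k}$ is called the *Erdős measure*; its singularity was established in [Er]. Garsia [Ga] introduced the growth rate $H_\mu$ of the entropy of the partial sums of this series, and Alexander and Zagier [AZ] evaluated it by generating functions.

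Sidorov and Vershik [SV] gave $H_\mu$ a dynamical meaning. They cut the greedy expansion of a point into *blocks* and studied the *goldenshift* $\mathcal S$, which deletes the first block. Their main theorem [SV, Theorem 3.3] is the identity
$$h_\mu(\mathcal S)=9H_\mu .$$
*Our purpose is to prove this identity, together with everything it depends on, by elementary means.* We

1. show that the length of the first block is a return time which can be read from any expansion of the point (Section 1);
2. prove that its mean is 9 and that $\mathcal S$ is Bernoulli for both Erdős and Lebesgue measures, which is [SV, Theorem 2.7] (Section 2);
3. prove the identity, and deduce the formula for $H_\mu$ and the dimension of $\mu$ (Section 3).

The proof in [SV] first counts the words equivalent to a block by means of continued fractions. It then constructs a two-sided Erdős measure, proves that its one-sided projection is equivalent to the original measure, and computes that projection. Finally it represents the two-sided shift as a tower over the goldenshift and applies Abramov's formula and the Shannon–McMillan–Breiman theorem.

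Later treatments encode the measure by matrices. Bezhaeva and Oseledets [BO1], [BO2] show that it is sofic and obtain a tower over a Bernoulli automorphism, for biased digits as well. Matrix products or second-order self-similar identities underlie the dimension formulas of [LP], [Lal], [LN] and [Fe]. The method of [AZ] is extended to multinacci numbers in [GKT].

Our proof of the identity uses no two-sided extension, no matrix products and no separation lemma. It does not even require knowing how many words are equivalent to a block. We quote only the strong law of large numbers, the bounded convergence theorem, and the fact that a Bernoulli shift with countably many weights $p_i$ has entropy $-\sum p_i\log p_i$.

Several ideas are borrowed. Blocks, the goldenshift and the multiplicativity of the counting function are due to [SV]. So is the idea of averaging over blocks: see Proposition 3.9 there, and Remark 1 after Corollary 3.8, where another proof of the identity is suggested without details. The Markov chain of Lemma 2.1 is a reduction of the three-state chain of the random $\beta$-transformation [DV], [DK, Example 3.5]. First returns to $(\lambda^{-1},1)$ are studied in [BD]. What appears to be new is the congruence (1.5). It replaces the combinatorics of blocks and lets this chain compute the constant 9.

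The proof of the main theorem ends in item 3.2; items 3.3 and 3.4 are applications. In [SV] the Erdős measure is also used in a version rescaled to $[0,1]$. Appendix A shows that the theorem covers this version and corrects a small point about its invariance. Statements of [SV] are numbered as in the arXiv text. All logarithms are to the base $\lambda$.

## 1. Expansions and their remainders

### 1.1. Remainders

We write $\lfloor t\rfloor$ and $\langle t\rangle$ for the integer and fractional parts of $t$. For a 0-1 sequence $x$ put
$$s_n=\sum_{k=1}^n x_k\lambda^{-k},\qquad r_n=\sum_{k=1}^\infty x_{n+k}\lambda^{-k}\in[0,\lambda].$$
We call $x$ an *expansion* of $r_0$, and $r_n$ its $n$th *remainder*. Then
$$r_0=s_n+\lambda^{-n}r_n,\qquad r_{n+1}=\lambda r_n-x_{n+1}.\tag{1.1}$$
Under the fair coin measure $\mathbf P$, each $r_n$ has distribution $\mu$ and is independent of $x_1,\dots,x_n$.

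The measure $\mu$ has no atoms. Otherwise, let $a$ be the largest of the atoms of maximal mass. Since $\mu\{a\}=\frac12\mu\{\lambda a\}+\frac12\mu\{\lambda a-1\}$, both $\lambda a$ and $\lambda a-1$ have maximal mass. Hence $a=0$ and $-1$ is an atom, which is absurd.

We may therefore discard the countable set $\mathbb Z[\lambda]$, and we do so throughout. As $\lambda$ is a unit of this ring, (1.1) shows that the remainders of the other points also avoid it. In particular, they never equal $0$, $\lambda^{-1}$, $1$ or $\lambda$.

Let $I=(\lambda^{-1},1)$. If $x_{n+1}=0$ then $r_n<1$, and if $x_{n+1}=1$ then $r_n>\lambda^{-1}$. So outside $I$ the next digit is forced:
$$r_n\notin I\ \Longrightarrow\ x_{n+1}=\lfloor r_n\rfloor.\tag{1.2}$$
Also, since $r_n<\lambda=1+\lambda^{-1}$,
$$r_n\in I\iff\langle r_n\rangle\in I.\tag{1.3}$$

### 1.2. Blocks and the goldenshift

Let $Ty=\langle\lambda y\rangle$. The *canonical* (greedy) expansion of $y\in(0,1)$ has digits $\varepsilon_k=\lfloor\lambda T^{k-1}y\rfloor$ and remainders $T^ny$. It is the only expansion of $y$ whose remainders are all less than 1, and $\varepsilon_{n+1}=1$ exactly when $T^ny\in I$. It does not contain the word 11. Conversely, a sequence without 11 is canonical, because its remainders do not exceed $\lambda^{-1}+\lambda^{-3}+\dots=1$.

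**Definition.** For $y\in I$, let $n(y)$ be the least odd $n$ with $T^ny\in I$, or $\infty$ if there is none. When $n(y)$ is finite, the *first block* of $y$ and the *goldenshift* are
$$B_1(y)=\varepsilon_1\dots\varepsilon_{n(y)},\qquad \mathcal Sy=T^{n(y)}y\in I.$$
The later blocks are $B_k(y)=B_1(\mathcal S^{k-1}y)$.

Thus the first block ends just before the first 1 in an even position. This is the first 1 that follows an even run of zeros, so the definition agrees with [SV, §2.1]. The blocks of length $2j+1$, $j\ge1$, are the $2^{j-1}$ words
$$1\,u_1\dots u_{j-1}\,00,\qquad u_i\in\{00,01\}.$$

For a finite word $w$, let $|w|$ be its length and $v(w)=\sum_k w_k\lambda^{-k}$ its *value*. For every block $B$,
$$y\in I\ \text{ and }\ B_1(y)=B\iff y=v(B)+\lambda^{-|B|}z\ \text{ with }z\in I,\tag{1.4}$$
and in this case $\mathcal Sy=z$. The direct implication is (1.1). For the converse, write the canonical expansion of $z$ after $B$. The result contains no 11, so it is the canonical expansion of $y$, and it begins with $B1$.

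### 1.3. Merging of expansions

The goldenshift was defined through the canonical expansion. The key lemma says that any other expansion gives the same result.

**Lemma 1.1.** *Let $x$ be any expansion of $y\in I$. Then the least odd $n$ with $r_n\in I$ equals $n(y)$. If it is finite, then $r_{n(y)}=\mathcal Sy$.*

*Proof.* Suppose $r_n\notin I$. By (1.1), (1.2) and the relation $\lambda^2-\lambda=1$,
$$r_{n+2}=\lambda^2r_n-\lambda\lfloor r_n\rfloor-x_{n+2}=\lambda^2\langle r_n\rangle+\lfloor r_n\rfloor-x_{n+2}.$$
Hence
$$r_{n+2}\equiv\lambda^2\langle r_n\rangle\pmod 1.\tag{1.5}$$
Moreover $\langle r_1\rangle=\langle\lambda y\rangle$. In view of (1.3), the sequence $\langle r_1\rangle,\langle r_3\rangle,\dots$, up to and including its first term in $I$, therefore depends only on $y$. By (1.3) again, that term is the first remainder of odd index lying in $I$. For the canonical expansion its index is $n(y)$ and its value is $\mathcal Sy$. ∎

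## 2. The distribution of blocks

Let $\mu_I$ and $m_I$ be the normalized restrictions of the Erdős and Lebesgue measures to $I$.

### 2.1. The length of a block

**Lemma 2.1.** *We have $\mu(I)=\frac13$ and*
$$\mu_I\{n(y)=2j+1\}=\tfrac14\left(\tfrac34\right)^{j-1},\qquad j\ge1.$$
*In particular, $n(y)$ is finite $\mu_I$-a.e., and its mean is 9.*

*Proof.* Call a time $n$ *in* if $r_n\in I$, and *out* otherwise. By (1.1), $n$ is in exactly when $x_{n+1}+r_{n+1}\in(1,\lambda)$. If $n+1$ is in, neither value of $x_{n+1}$ achieves this. If $n+1$ is out, exactly one value does.

The digit $x_{n+1}$ is independent of $r_{n+1},r_{n+2},\dots$. So, read backwards in time, the states form a Markov chain: *in* is followed by *out*, and *out* is followed by either state with probability $\frac12$. Hence $\mu(I)=\frac12(1-\mu(I))$, that is, $\mu(I)=\frac13$. In two steps the chain goes from *in* to *out* with probability $\frac12$, and from *out* to *out* with probability $\frac34$.

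By Lemma 1.1, the event $\{r_0\in I,\ n(r_0)=2j+1\}$ says that time $2j+1$ is in, the times $2j-1,\dots,3,1$ are out, and time 0 is in. Its probability is
$$\tfrac13\cdot\tfrac12\cdot\left(\tfrac34\right)^{j-1}\cdot\tfrac12 .$$
Dividing by $\mu(I)$, we find that $j$ is geometric with mean 4. So the mean of $2j+1$ is 9. ∎

### 2.2. Independence of blocks

**Definition.** The *cardinality* $f(w)$ of a word $w$ is the number of 0-1 words having the same length and the same value as $w$. For a block $B$ put
$$p(B)=2^{-|B|}f(B)=\mathbf P\{s_{|B|}=v(B)\}.$$

**Theorem 2.2.** *The goldenshift preserves $\mu_I$ and $m_I$ and is a Bernoulli shift with respect to each. More precisely, the blocks $B_1,B_2,\dots$ are independent, with common distribution $p(B)$ under $\mu_I$ and $\lambda^{-|B|}$ under $m_I$.*

*Proof.* Let $B$ be a block of length $n$, and let $A\subset I$ be a Borel set. Then
$$\{r_0\in I,\ B_1(r_0)=B,\ \mathcal Sr_0\in A\}=\{s_n=v(B),\ r_n\in A\}.\tag{2.1}$$
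Indeed, on the left-hand event Lemma 1.1 gives $r_n=\mathcal Sr_0$, and comparing (1.1) with (1.4) gives $s_n=v(B)$. The reverse inclusion follows directly from (1.1) and (1.4). Since $s_n$ and $r_n$ are independent,
$$\mu_I\{B_1=B,\ \mathcal Sy\in A\}=p(B)\,\mu_I(A).\tag{2.2}$$
By (1.4), the same relation holds for $m_I$ with $\lambda^{-|B|}$ in place of $p(B)$.

Both systems of weights have sum 1. For the first this is Lemma 2.1, and for the second it is the identity $\sum_{j\ge1}2^{j-1}\lambda^{-2j-1}=1$. Summing over $B$ now gives invariance, so almost every point has infinitely many blocks. Iterating (2.2) and its Lebesgue analogue gives independence. Finally, the blocks determine the point, so $y\mapsto(B_1,B_2,\dots)$ is an isomorphism with the Bernoulli shift. ∎

Let $h_\mu(\mathcal S)$ be the entropy of $\mathcal S$ with respect to $\mu_I$, and put
$$\gamma=\sum_B p(B)\log f(B).$$
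This sum is finite, because $1\le f(B)\le2^{|B|}$. Theorem 2.2 and Lemma 2.1 yield
$$h_\mu(\mathcal S)=-\sum_Bp(B)\log p(B)=9\log2-\gamma.\tag{2.3}$$

*Remark.* The two-sided goldenshift is the shift on two-sided sequences of blocks with the same product measure. It is thus a Bernoulli automorphism with the same entropy.

## 3. The entropy identity and its consequences

### 3.1. Garsia's entropy

Let $H^{(n)}$ be the Shannon entropy of $s_n$. *Garsia's entropy* is
$$H_\mu=\lim_{n\to\infty}\frac{H^{(n)}}n .$$
The existence of the limit will come out of the proof. Put $f_n=f(x_1\dots x_n)$. The value taken by $s_n$ has probability $2^{-n}f_n$, so
$$H^{(n)}=n\log2-\mathbf E\log f_n.\tag{3.1}$$
We have $1\le f_n\le2^n$. Also $f_n\le f_{n+1}$, since $x_{n+1}$ can be appended to every word counted by $f_n$.

### 3.2. Main theorem

**Theorem 3.1.** *The limit $H_\mu$ exists, and*
$$h_\mu(\mathcal S)=9H_\mu .$$

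*Proof.* By Theorem 2.2, Lemma 2.1 and the strong law of large numbers, $\mu$-a.e. $z\in I$ satisfies
$$\frac1k\sum_{i=1}^k|B_i(z)|\to9,\qquad\frac1k\sum_{i=1}^k\log f(B_i(z))\to\gamma.\tag{3.2}$$
Each $r_n$ has distribution $\mu$, so almost surely every remainder lying in $I$ satisfies (3.2). Almost surely there is such a remainder, because $x_{n+1}x_{n+2}x_{n+3}=100$ implies $r_n\in I$.

Let $z=r_{N_0}$ be the first remainder in $I$. Let $B_1,B_2,\dots$ be its blocks, and put $N_k=N_0+|B_1|+\dots+|B_k|$. We claim that
$$f_{N_k}=f(B_1)\cdots f(B_k).\tag{3.3}$$

A word $w$ of length $N_k$ is counted by $f_{N_k}$ exactly when $w\,x_{N_k+1}x_{N_k+2}\dots$ is an expansion of $r_0$. By (1.2), every expansion of $r_0$ begins with $x_1\dots x_{N_0}$. By Lemma 1.1, applied repeatedly, its remainder at time $N_i$ is $\mathcal S^iz$. Its digits in positions $N_{i-1}+1,\dots,N_i$ therefore form a word of value
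$$\mathcal S^{i-1}z-\lambda^{-|B_i|}\mathcal S^iz=v(B_i).$$
This applies in particular to $x$ itself. Conversely, replacing these $k$ pieces of $x$ by arbitrary words of the same lengths and values does not change $s_{N_k}$. This proves (3.3).

By (3.2) and (3.3), $N_k/k\to9$ and $k^{-1}\log f_{N_k}\to\gamma$. Since $f_n$ is nondecreasing and $N_{k+1}/N_k\to1$, it follows that
$$\frac{\log f_n}n\to\frac\gamma9\quad\text{almost surely.}$$
These ratios lie in $[0,\log2]$. By bounded convergence and (3.1),
$$H_\mu=\log2-\frac\gamma9.\tag{3.4}$$
Comparison with (2.3) finishes the proof. ∎

### 3.3. The Alexander–Zagier formula

To make (3.4) explicit we now compute the cardinalities of blocks. Let $\mathcal P_j$ be the set of ordered pairs $(a,b)$ of coprime positive integers which are reduced to $(1,1)$ by exactly $j-1$ subtractions of the smaller entry from the larger. Put
$$k_j=\sum_{(a,b)\in\mathcal P_j}(a+b)\log(a+b).$$

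**Corollary 3.2** ([AZ]). *We have*
$$H_\mu=\log2-\frac1{18}\sum_{j=1}^\infty\frac{k_j}{4^j}.$$

*Proof.* Note that every point of $(0,\lambda)$ has an expansion, since interchanging 0 and 1 turns an expansion of $y$ into one of $\lambda-y$.

Fix $y$ with first block $B=1u_1\dots u_{j-1}00$. For $0\le i<j$ put $t_i=T^{2i+1}y<\lambda^{-1}$. By the proof of Lemma 1.1, every expansion of $y$ has $r_{2i+1}\in\{t_i,t_i+1\}$. Let $a_i$ and $b_i$ be the numbers of prefixes of length $2i+1$ leading to these two remainders. Then $(a_0,b_0)=(1,1)$.

By the formula preceding (1.5), two more digits take $t_i$ to $\lambda^2t_i$ or $\lambda^2t_i-1$, and take $t_i+1$ to $\lambda^2t_i$ or $\lambda^2t_i+1$. Each of these transitions occurs in exactly one way, provided its result lies in $(0,\lambda)$. There are three cases.

- If $u_{i+1}=00$, then $t_{i+1}=\lambda^2t_i$ and $(a_{i+1},b_{i+1})=(a_i+b_i,\,b_i)$.
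- If $u_{i+1}=01$, then $t_{i+1}=\lambda^2t_i-1$ and $(a_{i+1},b_{i+1})=(a_i,\,a_i+b_i)$.
- If $i=j-1$, then $\lambda^2t_i=\mathcal Sy$ and $f(B)=a_i+b_i$.

The first two moves are the inverses of the two possible subtractions. So $B\mapsto(a_{j-1},b_{j-1})$ is a bijection from the blocks of length $2j+1$ onto $\mathcal P_j$. Hence $\gamma=\sum_j2^{-2j-1}k_j$, and (3.4) gives the formula. ∎

The numerical value found in [AZ] is $H_\mu=0.995713\ldots$

### 3.4. Singularity and dimension

**Corollary 3.3** ([Er]). *The measure $\mu$ is singular.*

*Proof.* Let $A\subset I$ be the set of points in whose block sequence the block 100 has frequency $p(100)=\frac14$. Since $\frac14\ne\lambda^{-3}$, Theorem 2.2 gives $\mu_I(A)=1$ and $m_I(A)=0$. Almost surely $r_0\in s_{N_0}+\lambda^{-N_0}A$. Thus $\mu$ is carried by countably many Lebesgue null sets. ∎

**Corollary 3.4** ([SV, Theorem 3.7]). *For $\mu$-a.e. $y$,*
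$$\lim_{\rho\to0}\frac{\log\mu(y-\rho,y+\rho)}{\log\rho}=H_\mu .$$

*Proof.* We have $\mu(E)=\frac12\mu(\lambda E)+\frac12\mu(\lambda E-1)$. If $E$ is a small interval about $r_n\notin I$, only the term containing $r_{n+1}$ survives. So the limit at $r_0$ exists if the limit at $r_{N_0}$ does, and the two are equal. It therefore suffices to consider $z\in I$ satisfying (3.2).

Put $L_k=|B_1(z)|+\dots+|B_k(z)|$. By (1.4), the points sharing their first $k$ blocks with $z$ form an interval $J_k$ of length $\lambda^{-L_k-2}$. By Theorem 2.2,
$$\mu(J_k)=\tfrac13\,p(B_1(z))\cdots p(B_k(z)).$$
So $L_k/k\to9$ and $-k^{-1}\log\mu(J_k)\to h_\mu(\mathcal S)$.

A block $B$ of length $n$ satisfies
$$\lambda^{-1}\le v(B)\le\lambda^{-1}+\lambda^{-3}+\dots+\lambda^{-(n-2)}=1-\lambda^{1-n}.$$
By (1.4), a point with first block $B$ is thus at distance at least $\lambda^{-n-1}$ from the endpoints of $I$. Applying this to $\mathcal S^kz$, we see that $z$ is at distance at least $\lambda^{-L_{k+1}-1}$ from the endpoints of $J_k$. Consequently,
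$$J_{k+2}\subset(z-\rho,z+\rho)\subset J_k\qquad\text{for }\ \lambda^{-L_{k+2}-1}<\rho\le\lambda^{-L_{k+1}-1}.$$
The limit is therefore $h_\mu(\mathcal S)/9=H_\mu$. ∎

## Appendix A. The Erdős measure on the unit interval

Our $\mu$ is the measure described in the introduction of [SV]. In §1.3 of that paper it is replaced by the distribution $\mu'$ of $\lambda^{-1}r_0$, which lives on $[0,1]$. Rescaling changes neither $H^{(n)}$ nor the dimension. On $I$, it changes only the distribution of the first block.

**Proposition A.1.** *Let $\mu'_I$ be the normalized restriction of $\mu'$ to $I$. Under $\mu'_I$ the blocks are independent, and $B_2,B_3,\dots$ have distribution $p$. The measures $\mu'_I$ and $\mu_I$ are equivalent, and $\mathcal S\mu'_I=\mu_I$.*

*Proof.* The measure $\mu'$ is the distribution of $r_0$ given $x_1=0$. Hence $\mu'\le2\mu$, and $n(y)$ is finite $\mu'_I$-a.e. By the symmetry $y\mapsto\lambda-y$ of $\mu$, we have $\mu'(I)=\mu(1,\lambda)=\frac13$. Conditioning (2.1) on $x_1=0$ now gives
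$$\mu'_I\{B_1=B,\ \mathcal Sy\in A\}=p'(B)\,\mu_I(A),\qquad p'(B)=\mathbf P\{s_{|B|}=v(B)\mid x_1=0\}.$$
Every $y\in I$ has an expansion beginning with 0, because $\lambda y<\lambda$. By (2.1), this implies $p'(B)>0$ for every $B$. All the assertions follow on comparing with (2.2). ∎

The distributions $p'$ and $p$ differ. For instance, the words of length 5 and value $\lambda^{-1}$ are 10000, 01100 and 01011, so $p(10000)=\frac3{32}$ while $p'(10000)=\frac18$. Thus $\mu'_I$ is not itself invariant, and formula (2.2) of [SV] should be read for $\mu_I$.

This does not affect the main theorem. By ergodicity, $\mu_I$ is the only $\mathcal S$-invariant probability measure equivalent to $\mu'_I$. Moreover, the entropy $h_\mu(\mathcal S)$ is computed in [SV, Proposition 3.4] from the weights $p(B)$, so it is exactly the quantity (2.3).

## References

[AZ] J. C. Alexander and D. Zagier, *The entropy of a certain infinitely convolved Bernoulli measure*, J. London Math. Soc. (2) **44** (1991), 121–134.

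[BD] S. Baker and K. Dajani, *Induced random β-transformation*, arXiv:1509.06194.

[BO1] Z. I. Bezhaeva and V. I. Oseledets, *Erdős measures, sofic measures, and Markov chains*, Zap. Nauchn. Sem. POMI **326** (2005), 28–47.

[BO2] Z. I. Bezhaeva and V. I. Oseledets, *The Erdős–Vershik problem for the golden ratio*, Funktsional. Anal. i Prilozhen. **44** (2010), no. 2, 3–13.

[DK] K. Dajani and C. Kalle, *Local dimensions for the random β-transformation*, arXiv:1211.0454.

[DV] K. Dajani and M. de Vries, *Measures of maximal entropy for random β-expansions*, J. Eur. Math. Soc. **7** (2005), 51–68.

[Er] P. Erdős, *On a family of symmetric Bernoulli convolutions*, Amer. J. Math. **61** (1939), 974–976.

[Fe] D.-J. Feng, *The limited Rademacher functions and Bernoulli convolutions associated with Pisot numbers*, Adv. Math. **195** (2005), 24–101.

[Ga] A. M. Garsia, *Entropy and singularity of infinite convolutions*, Pacific J. Math. **13** (1963), 1159–1169.

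[GKT] P. J. Grabner, P. Kirschenhofer and R. F. Tichy, *Combinatorial and arithmetical properties of linear numeration systems*, Combinatorica **22** (2002), 245–267.

[Lal] S. P. Lalley, *Random series in powers of algebraic integers: Hausdorff dimension of the limit distribution*, J. London Math. Soc. (2) **57** (1998), 629–654.

[LN] K.-S. Lau and S.-M. Ngai, *$L^q$-spectrum of the Bernoulli convolution associated with the golden ratio*, Studia Math. **131** (1998), 225–251.

[LP] F. Ledrappier and A. Porzio, *A dimension formula for Bernoulli convolutions*, J. Statist. Phys. **76** (1994), 1307–1327.

[SV] N. Sidorov and A. Vershik, *Ergodic properties of the Erdős measure, the entropy of the goldenshift, and related problems*, Monatsh. Math. **126** (1998), 215–261; arXiv:math/9612223.
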